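# Stability forces orientability for minimal Plateau surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Wang proved that a complete, stable, orientable minimal Plateau surface in $\mathbb R^3$ with quadratic area growth is flat. We show that orientability need only be assumed at tetrahedral points and on unbounded planar faces. Everywhere else it follows from stability. The assumption on planar faces is also unnecessary when the tangent cones at infinity have density less than two away from the vertex. As an application, an entire stable integral 2-varifold in $\mathbb R^3$ of density less than two is a plane, a $Y$ cone or a $T$ cone.

## 1. Results

A *complete minimal Plateau surface* [BM, W2] is a closed set $\Sigma\subset\mathbb R^3$ with the following two properties. Near each point, a $C^{1,\alpha}$ diffeomorphism with orthogonal differential at that point carries $\Sigma$ to a plane, to the cone $Y$ (three half-planes at $120^\circ$), or to the tetrahedral cone $T$. The regular part of $\Sigma$ has zero mean curvature.

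*Faces* are the components of the regular part, *edges* are the components of the set of $Y$-points, and *cells* are the components of $\mathbb R^3\setminus\Sigma$. Local pieces of faces and cells are called *sheets* and *chambers*. We say that $\Sigma$ is *stable* if the second variation of area is nonnegative for all compactly supported ambient variations, and *flat* if every face is planar. It has *quadratic area growth* if $|\Sigma\cap B_r(x)|\le\Lambda r^2$ for all balls.

Call a face **inner** if the same cell lies on both of its sides. One-sided faces are inner. Any two chambers at a point share a sheet, so *orientability* in the sense of [W2] says exactly that there are no inner faces.

**Previous results.** Complete stable smooth minimal surfaces in $\mathbb R^3$ are planes. See [dCP, FS] for the two-sided case and Ros [R] for the one-sided case. For Plateau surfaces the best result I know, extending [W1], is the following.

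**Theorem (Wang [W2]).** *A complete stable minimal Plateau surface with quadratic area growth and no inner faces is flat.*

Wang's test functions push the boundary of one cell inwards, and they cancel on inner faces. Topology does not exclude inner faces, even in the absence of $T$-points [L]. They are the difficulty in David's question whether entire Almgren-minimizing sets in $\mathbb R^3$ are cones [D, L]. The classification of such sets was recently obtained by Caselli and Lihn [CL]. Those works concern minimizers. Here we assume only stability.

**Theorem 1.** *Let $\Sigma\subset\mathbb R^3$ be a complete stable minimal Plateau surface with quadratic area growth. Assume that*

- **(T)** *no inner face has a $T$-point in its closure;*
- **(P)** *no inner face is an unbounded subset of a plane.*

*Then $\Sigma$ is orientable and flat.*

Theorem 1 contains Wang's theorem. It assumes neither finite topology nor two-sided faces.

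**Theorem 2.** *Let $\Sigma$ be a complete stable minimal Plateau surface with quadratic area growth. Suppose every tangent cone at infinity has density less than $2$ away from its vertex. Then every inner face is bounded.*

*Hence $\Sigma$ is flat if (T) holds. In particular, if $\Sigma$ has no $T$-points, it is flat without any orientability assumption.*

**Corollary 3.** *Let $V\ne0$ be a stationary integral 2-varifold in $\mathbb R^3$, stable under compactly supported ambient variations, with density at infinity less than $2$. Then $V$ is a plane, a $Y$ cone or a $T$ cone, with multiplicity one.*

The constant $2$ is sharp, as two parallel planes show. The corollary extends the classification of minimizers to stable critical points. I do not remove (T) or the growth assumption, and I remove (P) only under the hypothesis of Theorem 2.

**Method.** Ros [R] used harmonic 1-forms as test fields on smooth surfaces, and Chodosh and Maximo [CM] used forms with periods at infinity. We show that Ros's identity survives at junctions. We then construct almost harmonic forms with prescribed periods, and stability makes their limits rigid. Unlike in the smooth case, rigid forms can have periods. A dimension count shows that there are too few of them to account for the cycles created by an inner face.

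## 2. Preliminaries

Throughout Sections 2–7, $\Sigma$ is complete and stable and has quadratic area growth. Let $\Sigma^*$ be $\Sigma$ with its discrete set of $T$-points removed.

In $\Sigma^*$ the edges are analytic and the sheets are analytic up to the edges [KNS]. *Piecewise smooth* means smooth on each sheet up to the edges. We write $\nu$ for a local unit normal, $A=d\nu$, and $K=-|A|^2/2$. The Gauss map is anticonformal, which gives two facts.

- On a nonplanar face the zeros of $A$ are isolated, up to the edges, and $\nu$ is not constant on any arc of an edge.
- If two sheets at an edge are planar, then the edge is straight and the third sheet is planar.

Along an edge let $t$ be the unit tangent, and let $\tau_1,\tau_2,\tau_3$ be the outward conormals. Put $\nu_i=\tau_i\times t$ and $k_i=-t'\cdot\tau_i$. Then $\sum\tau_i=\sum\nu_i=0$ and $\sum k_i=0$.

### Second variation

Let $(e_1,e_2,\nu)$ be a positive orthonormal frame. Expanding the area of $x+sX$ shows that stability gives
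$$
\mathcal Q(X):=\int_\Sigma\sum_{\alpha=1}^2(\nu\cdot\partial_\alpha X)^2+2\,\nu\cdot(\partial_1X\times\partial_2X)\ \ge 0. \tag{1}
$$
By mollification and Mazur's lemma, this holds for all compactly supported Lipschitz fields $X$.

Suppose $X$ is continuous, piecewise smooth and compactly supported in $\Sigma^*$, and put $\phi=X\cdot\nu$. Then [W1, Theorem 4; W2, §3.2]
$$
\mathcal Q(X)=Q(\phi):=\int_\Sigma\big(|\nabla\phi|^2-|A|^2\phi^2\big)+\int_{\rm edges}\sum_i k_i\phi_i^2. \tag{2}
$$
This is a local integration by parts and needs no orientation. The normal fields $\phi\nu$ that arise are exactly the piecewise smooth ones with $\sum\phi_i=0$ along edges. We call them *compatible*.

### Harmonic functions

The space $H^1_{\rm loc}(\Sigma)$ consists of functions that are locally $H^1$ on the sheets and have equal traces on edges. Suppose $\eta$ is piecewise smooth and
$$\int(\eta-\nabla u)\cdot\nabla\zeta=0\quad\text{for all compactly supported Lipschitz }\zeta.$$
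Then $u$ is continuous and piecewise smooth on $\Sigma^*$. This is standard transmission regularity: flatten the three sheets with a common edge parameter and take tangential difference quotients. When $\eta=0$ we call $u$ harmonic.

**Lemma 4.** *Let $p$ be a $T$-point. Let $M$ be either $\Sigma$ or the union of the three sheets bounding one chamber at $p$. If $u\in H^1$ is harmonic on $M$ near $p$, then $\int_{M\cap B_r(p)}|\nabla u|^2\le Cr^2$.*

*Proof.* Put $\ell=\arccos(-1/3)$. The link of $M$ is either a circle of length $3\ell<2\pi$, or the graph $K_4$ with edges of length $\ell$. We claim that its first nonzero eigenvalue is at least $1$. This is clear for the circle. On $K_4$, an eigenfunction of frequency $\mu\in(0,1)$ is determined by its vertex values, and these form an adjacency eigenvector with eigenvalue $3\cos\mu\ell\in(-1,3)$. The only adjacency eigenvalues are $3$ and $-1$, which proves the claim.

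Transfer $u$ to the cone. There it solves a divergence-form equation with coefficients $I+O(r^\alpha)$. Let $E(r)$ be its energy in $B_r$, and let $\bar u$ be its mean on $\partial B_r$. For almost every small $r$, the equation and the eigenvalue bound give
$$
E(r)\le\int_{\partial B_r}|u-\bar u|\big(|\partial_ru|+Cr^\alpha|\nabla u|\big)\le(1+Cr^\alpha)\frac r2E'(r).
$$
Integrating gives $E(r)\le Cr^2$. ∎

Whenever $\int_{B_r(p)}h^2\le Cr^2$, logarithmic cutoffs $\zeta$ vanishing near $p$ make $\int h^2|\nabla\zeta|^2$ arbitrarily small. This is how we cut out $T$-points.

## 3. Surfaces contained in $\Sigma$

Assume (T). Let $U$ be $\mathbb R^3$ or the complement of a closed ball, and let $\Omega$ be a component of $U\setminus\Sigma$. Let $S_\Omega$ be the closure in $U$ of the union of the sheets that have $\Omega$ on exactly one side.

At an edge, $S_\Omega$ contains zero or two sheets. At a $T$-point it contains, by (T), either no sheet or the three sheets bounding one chamber. So $S_\Omega$ is an oriented, properly embedded topological surface in $U$.

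It is also a Riemann surface. Across an edge, the holomorphic extensions of arclength to the two sheets give a coordinate. A punctured neighbourhood of a $T$-point is bi-Lipschitz to a punctured flat cone, so it is conformally a punctured disc.

Away from $T$-points the metric is $e^{2v}|dz|^2$, with $v$ continuous and piecewise smooth. The distribution $-\Delta v$ is the measure
$$\mathcal K=K\,d\mathcal H^2+(k_1+k_2)\,ds.$$
The field equal to $u$ times the inward normal on $S_\Omega$, and zero elsewhere, is compatible. Hence (2) gives
$$
\int_{S_\Omega}|K|u^2\le\int_{S_\Omega}|\nabla u|^2+\int_{S_\Omega}u^2\,d\mathcal K \tag{3}
$$
for Lipschitz $u$ with compact support away from $T$-points. The inequality also holds on covers: apply it to $(\sum_{\rm fibre}u^2)^{1/2}$.

The next lemma adapts [dCP, FS].

**Lemma 5.**

(a) *Every unbounded component of $S_\Omega$ has infinite area.*

(b) *If $U=\mathbb R^3$, every component of $S_\Omega$ is simply connected or has only planar faces.*

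*Proof.* Suppose $h$ is locally of the form $|\nabla y|e^{-\varepsilon y}$, with $y$ harmonic and nonconstant. Then locally $h=e^{-v}|\Phi|$ with $\Phi$ holomorphic. Since $\Delta\log|\Phi|$ is supported where $h=0$,
$$\int h^2\zeta^2\,d\mathcal K=-\int\nabla\log h\cdot\nabla(h^2\zeta^2).$$
Taking $u=h\zeta$ in (3) therefore gives
$$
\int\big(|\nabla h|^2+|K|h^2\big)\zeta^2\le\int h^2|\nabla\zeta|^2. \tag{4}
$$
By Lemma 4, $\zeta$ need not vanish near $T$-points.

(a) Suppose an unbounded component has finite area. Choose in it a connected noncompact subsurface $S$, closed in $\mathbb R^3$, whose boundary is compact, nonempty and smooth in the conformal structure.

On an exhaustion of $S$, take the harmonic functions of flux $1$ that vanish on $\partial S$ and equal a positive constant on the remaining boundary. By Harnack's inequality a subsequence converges to a harmonic function $y\ge0$ of flux $1$. The coarea formula and Fatou's lemma give
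$$\int_S h^2e^{-\varepsilon y}\le1/\varepsilon,\qquad h:=|\nabla y|.$$

Fix a cutoff $\psi$ that vanishes near $\partial S$ and equals $1$ off a compact set. Let $\zeta_R$ be radial cutoffs tending to $1$, with $|\nabla\zeta_R|\le1/R$. Apply (4) to $he^{-\varepsilon y}$ and $\psi\zeta_R$. Letting $R\to\infty$ and then $\varepsilon\to0$ gives
$$
\int\psi^2|\nabla h|^2<\infty. \tag{5}
$$
So far finite area has not been used.

Now test $\Delta y=0$ against $\psi\zeta_Re^{-\varepsilon y}$ and against $\psi\zeta_Rhe^{-\varepsilon y}$. The terms containing $\nabla\zeta_R$ vanish in the limit, because $he^{-\varepsilon y}$ and $h^2e^{-\varepsilon y}$ are integrable. As $\varepsilon\to0$ we obtain
$$
\varepsilon\int\psi h^2e^{-\varepsilon y}\to1,\qquad
\varepsilon\int\psi h^3e^{-\varepsilon y}\le C+\|\psi\nabla h\|_2\|he^{-\varepsilon y}\|_2\le C\varepsilon^{-1/2}.
$$
The part of $S$ in a fixed ball $B_\rho$ contributes nothing to the first limit. Hölder's inequality on the rest gives $1\le C|S\setminus B_\rho|^{1/3}$, with $C$ independent of $\rho$. This contradicts finite area.

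(b) The component is complete. If it is not simply connected, uniformization leaves three cases.

If its universal cover is the disc, take $h=|\nabla\operatorname{Re}z|$ on the cover. Then $h\in L^2$, and (4) with distance cutoffs gives $K\equiv0$.

If it is a torus, take $h=|\nabla \operatorname{Re} z|$ and $\zeta=1$ in (4). Again $K\equiv0$.

If it is a cylinder $\mathbb R_y\times S^1_\theta$, take $h=|\nabla y|$. Applying (5) on both ends gives $\nabla h\in L^2$, so $\int h^2(y,\theta)\,d\theta=o(|y|)$. For $\zeta=(1-|y|/R)_+$ the right side of (4) then tends to zero. Again $K\equiv0$. ∎

## 4. Almost closed forms with a prescribed period

A *cycle* is a finite, piecewise smooth 1-cycle with real coefficients.

**Proposition 6.** *Assume (T). Let $\gamma$ be a cycle in $\Sigma^*$ that is nonzero in $H_1(\Sigma;\mathbb R)$. Then there are smooth compactly supported 1-forms $\eta_j$ on $\mathbb R^3$, vanishing near the $T$-points, such that*
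$$\int_\gamma\eta_j=1,\qquad \|d(\eta_j|_\Sigma)\|_{L^2(\Sigma)}\to0.$$

*Proof.* Logarithmic cutoffs take care of the $T$-points, so we ignore that requirement. If no such sequence exists, the Riesz theorem gives $g\in L^2(\Sigma)$ with
$$\int_\gamma\eta=\int_\Sigma g\,d\eta\quad\text{for all }\eta,$$
where $\Sigma$ is given any measurable orientation. Thus the current $G=g[\Sigma]$ has boundary $\gamma$.

Choose an open ball $B\supset\gamma$ whose boundary misses the $T$-points and is transverse to faces and edges. Put $U=\mathbb R^3\setminus\overline B$, and let $D\subset B$ be a cone with $\partial D=\gamma$. The current $G-D$ has no boundary and has locally finite mass. Hence $G-D=\partial[c]$ for some $c\in BV_{\rm loc}(\mathbb R^3)$.

The function $c$ is constant on each component of $U\setminus\Sigma$, and its jump across $\Sigma\cap U$ has size $|g|$. Only finitely many of these components meet any bounded set.

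We claim that $c$ has the same value on all unbounded components. Let $\Omega\ne\Omega'$ be two of them.

*Step 1: $S_\Omega$ and $S_{\Omega'}$ have infinite area.* By Lemma 5(a) and symmetry, it suffices to find an unbounded component of $S_\Omega$. Suppose there is none.

The finitely many components that reach $\partial B$ then lie in a larger ball $B'$, and all the others are closed surfaces. A generic path outside $B'$ from $\Omega$ to $\Omega'$ crosses $S_\Omega$ an odd number of times. But it crosses each closed component an even number of times, because $\Omega$ and $\Omega'$ both lie on its unbounded side. This is a contradiction.

*Step 2: a trace inequality.* Let $\tilde c=c$ on $U$ and $\tilde c=0$ on $B$. Put $\tilde\Sigma=(\Sigma\cap U)\cup\partial B$. The jump $\tilde c^+-\tilde c^-$ lies in $L^2(\tilde\Sigma)$.

The Meyers–Ziemer inequality [MZ] states that
$$\int|f|\,d\mu\le C\Lambda\int|\nabla f|\qquad\text{for }f\in C_c^\infty(\mathbb R^3),$$
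whenever $\mu(B_r(x))\le\Lambda r^2$ for all balls. It applies to area measure on $\tilde\Sigma$.

Choose a constant $c_R$ so that $f=(\tilde c-c_R)|\tilde c-c_R|$ has mean zero on $B_R$. By the Poincaré and boundary trace inequalities, $|f|1_{B_R}$ has total variation at most $C|Df|(B_R)$, with $C$ independent of $R$. Mollify this function and apply the Meyers–Ziemer inequality and Fatou's lemma. This gives
$$
I_R:=\int_{\tilde\Sigma\cap B_R}(\tilde c^+-c_R)^2+(\tilde c^--c_R)^2
\le C\int_{\tilde\Sigma\cap B_R}|f^+-f^-|
\le C\|\tilde c^+-\tilde c^-\|_2\,I_R^{1/2}.
$$
So $I_R$ is bounded independently of $R$. On the other hand,
$$I_R\ge\tfrac14(c_\Omega-c_{\Omega'})^2\min\big(|S_\Omega\cap B_R|,\,|S_{\Omega'}\cap B_R|\big).$$
Step 1 now forces $c_\Omega=c_{\Omega'}$, which proves the claim.

*Step 3: conclusion.* Call the common value $c_\infty$, and put $c_\infty=0$ if there is no unbounded component. Change $c$ to $c_\infty$ on every bounded component of $U\setminus\Sigma$ whose closure misses $\partial B$. The new function $c'$ is constant off a compact set.

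Therefore $D+\partial[c']$ is a compactly supported current, supported in $\Sigma$, with boundary $\gamma$. So every closed 1-form on a neighbourhood of $\Sigma$ has zero period on $\gamma$. Since $\Sigma$ is a neighbourhood retract, $\gamma=0$ in $H_1(\Sigma;\mathbb R)$. This is a contradiction. ∎

## 5. Test fields from 1-forms

We identify 1-forms with tangent vector fields. A piecewise smooth form $\omega$ is **admissible** if, along every edge,
$$\omega_1\cdot t=\omega_2\cdot t=\omega_3\cdot t,\qquad \sum_i\omega_i\cdot\tau_i=0.$$
Equivalently, $\omega$ is the tangential part $W^\top$ of a continuous, piecewise smooth field $W$. On an edge this field is
$$W=(\omega\cdot t)t+\tfrac23\sum_i(\omega_i\cdot\tau_i)\tau_i.$$

A *test form* is an admissible form with compact support in $\Sigma^*$. With $E_1,E_2,E_3$ the standard basis, put
$$\phi_a=E_a\cdot(\nu\times\omega)=(W\times E_a)\cdot\nu,\qquad
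\mathcal D(\omega)=\int_\Sigma(\operatorname{div}\omega)^2+(\operatorname{curl}\omega)^2.$$

**Lemma 7.** *Every test form satisfies $\sum_aQ(\phi_a)=\mathcal D(\omega)$.*

*Proof.* Put $w_{\alpha\beta}=\partial_\alpha W\cdot e_\beta$. We use the identity $\sum_a(x\times E_a)\times(y\times E_a)=x\times y$. The integrands in (1) for $X=W\times E_a$ then add up to
$$|w|^2+2\det w=(w_{11}+w_{22})^2+(w_{12}-w_{21})^2.$$
Finally, $w=\nabla\omega+(W\cdot\nu)A$, and $A$ is symmetric and trace-free. ∎

Together with (2) and the trace inequality, this gives
$$
\|\omega\|_{H^1}^2\le C\big(\mathcal D(\omega)+\|\omega\|_{L^2}^2\big) \tag{6}
$$
for test forms supported in a fixed compact subset of $\Sigma^*$.

A **null sequence** is a sequence of test forms with $\mathcal D(\omega_j)\to0$. Since $Q\ge0$, Lemma 7 and the Cauchy–Schwarz inequality show that
$$
|Q(\phi_a(\omega_j),\chi)|\le\mathcal D(\omega_j)^{1/2}Q(\chi)^{1/2} \tag{7}
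$$
for every compactly supported compatible $\chi$.

A **null form** on an open set $O\subset\Sigma^*$ is an admissible form with $\operatorname{div}\omega=\operatorname{curl}\omega=0$ such that $Q(\phi_a,\chi)=0$ for all $a$ and all compatible $\chi$ compactly supported in $O$. By (6), (7) and transmission regularity, every $L^2(O)$ limit of a null sequence is a null form.

**Lemma 8.** *Let $\eta$ be a piecewise smooth form that vanishes near the $T$-points and whose components $\eta_i\cdot t$ agree along edges. Let $\omega=\eta-du$, with $u\in H^1_{\rm loc}(\Sigma)$. Suppose that $\int\omega\cdot\nabla\zeta=0$ for all compactly supported Lipschitz $\zeta$, and that $\int_{\Sigma\cap B_R}|\omega|^2=o(R^2)$.*

*Then $\omega$ is admissible. Given $\varepsilon>0$ and a compact subset of $\Sigma^*$, there is a test form that equals $\omega$ near that set and has $\mathcal D\le2\|d\eta\|_2^2+\varepsilon$.*

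*Proof.* Admissibility follows from transmission regularity and integration by parts. For $0\le\zeta\le1$ we have
$$\mathcal D(\zeta\omega)\le2\|d\eta\|_2^2+2\int|\omega|^2|\nabla\zeta|^2.$$
First cut off at a large radius. Then use Lemma 4 to cut out the finitely many $T$-points that remain. ∎

For exact solutions the next lemma is due to Ros [R]. We need it for sequences that may be unbounded.

**Lemma 9.** *Let $U$ be a coordinate disc in a face, or a coordinate half-disc along an edge, with $A\neq0$ on $\overline U$. For every null sequence there are $a_j\in\mathbb R^3$ with $\omega_j-a_j^\top\to0$ in $L^2(U)$.*

*On a connected open subset of a nonplanar face, every null form equals $a^\top$ for a unique constant vector $a$.*

*Proof.* We drop the index $j$. By (7),
$$(\Delta+|A|^2)(\nu\times\omega)\to0\quad\text{in }H^{-1}(U).$$
By the Codazzi equation, the normal component of this expression is
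$$-2\operatorname{div}\big(A(\nu\times\omega)\big)=-2\operatorname{curl}(A\omega).$$
The Helmholtz decomposition therefore gives $w\in H^1(U)$ with $A\omega-\nabla w\to0$ in $L^2$.

Put $Z=\omega+w\nu$. The normal part of $dZ$ is $\nabla w-A\omega$, which tends to zero in $L^2$. Its tangential part is $\nabla\omega+wA$, whose trace and skew part tend to zero in $L^2$. The symmetric trace-free tensors are spanned by $A$ and $\nu\times A$. Hence there are functions $\lambda,\sigma$ with
$$dZ=\lambda\,d\nu+\sigma\,\nu\times d\nu+o_{L^2}(1).$$
Applying $d$ gives
$$d\lambda\wedge d\nu+d\sigma\wedge(\nu\times d\nu)+2\sigma K\nu\,d{\rm vol}\to0\quad\text{in }H^{-1}.$$
The normal component shows that $\sigma\to0$ in $H^{-1}$. The tangential component then shows that $d\lambda\to0$ in $H^{-2}$.

Nečas's inequality states that $\inf_c\|f-c\|_{H^k}\le C\|df\|_{H^{k-1}}$ on a bounded connected Lipschitz domain, for every integer $k$; see [AG]. With $k=-1$ it gives constants $c_j$ such that $\lambda-c_j\to0$ in $H^{-1}$. Thus $d(Z-c_j\nu)\to0$ in $H^{-1}$. With $k=0$ it gives $Z-c_j\nu-a_j\to0$ in $L^2$. Taking tangential parts proves the first statement.

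The same local argument applies to a null form, viewed as a constant sequence. The map $a\mapsto a^\top$ is injective on every open subset of a nonplanar face, and the zeros of $A$ are isolated. So the local constants agree. ∎

**Lemma 10.** *For a null form, the derivative $W'$ along an edge is parallel to $t$.*

*Proof.* Let $X=W\times E_a$. By (2), $\mathcal Q(X,X_1)=0$ for every test field $X_1$. Integrate by parts in the frames $(\tau_i,t,\nu_i)$. The edge term gives
$$\sum_i\big[(\nu_i\cdot\partial_{\tau_i}X)\nu_i+X'\times\nu_i\big]=0.$$
Since $\sum\nu_i=0$, the number $\nu_i\cdot\partial_{\tau_i}X$ is independent of $i$.

This holds for each $a$, so the vector $\nu_i\times\partial_{\tau_i}W$ is independent of $i$. It is tangent to all three sheets and is therefore parallel to $t$. That means $\partial_{\tau_i}W\cdot t=0$. Since $\operatorname{curl}\omega=0$, it follows that $W'\cdot\tau_i=0$ for each $i$. ∎

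Call an open set $O\Subset\Sigma^*$ **good** if $A\neq0$ on every sheet at every point of $\partial O$.

**Proposition 11.** *Assume (T). Let $O$ be good, and let $\gamma\subset O$ be a cycle that is nonzero in $H_1(\Sigma;\mathbb R)$. Then some null form on $O$ has nonzero period on $\gamma$.*

*Proof.* Take $\eta_j$ from Proposition 6. Subtract from it its $L^2$ projection onto the closure of $\{d\zeta:\zeta\in{\rm Lip}_c\}$. By local Poincaré inequalities this projection is $du_j$ with $u_j\in H^1_{\rm loc}(\Sigma)$. Lemma 8 then gives a null sequence $\omega_j$ with $\int_\gamma\omega_j=1$.

Next, every null sequence that is bounded in $L^2(O)$ is precompact there. Near points of $O$ this follows from (6). Near a point of $\partial O$, apply Lemma 9 on each local sheet $U$ that meets $O$. The vectors $a_j$ are bounded, because $a\mapsto\|a^\top\|_{L^2(U\cap O)}$ is a norm.

Let $\mathcal Z\subset L^2(O)$ be the space of limits of null sequences. It is closed, by a diagonal argument. We claim that $d_j:=\operatorname{dist}(\omega_j,\mathcal Z)$ tends to zero.

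Suppose instead that $d_j\ge c>0$ along a subsequence. Let $z_j\in\mathcal Z$ be the nearest point to $\omega_j$. Choose test forms $\omega_j'$ with
$$\|\omega_j'-z_j\|_{L^2(O)}+\mathcal D(\omega_j')\to0.$$
Then $(\omega_j-\omega_j')/d_j$ is a null sequence bounded in $L^2(O)$. A subsequential limit lies in $\mathcal Z$ and has distance $1$ from $\mathcal Z$, which is absurd.

So $\omega_j-z_j\to0$ in $L^2(O)$. By (6) it also tends to zero in $H^1$ near $\gamma$. Therefore $\int_\gamma z_j\to1$. ∎

## 6. Proof of Theorem 1

**Step 1: the sheets are not permuted along a closed edge.**

The monodromy along a closed edge $e$ preserves the cyclic order of the sheets. If it is nontrivial, it is therefore a 3-cycle, and the three sheets belong to one nonplanar face.

A curve running beside $e$ in a chamber then closes after three turns. It is a $(3,q)$ cable of $e$ with $\gcd(3,q)=1$. It misses $\Sigma$ and has linking number $q\ne0$ with $e$. Hence $e\ne0$ in $H_1(\Sigma;\mathbb R)$.

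A small neighbourhood of $e$ is good. By Lemma 9, every null form on it is $a^\top$ near $e$, and so has zero period on $e$. This contradicts Proposition 11.

**Step 2: an inner face gives a parity relation.**

Suppose $F_0$ is an inner face, with the cell $\Omega$ on both sides. Let $\mathcal I$ be the set of faces with $\Omega$ on both sides. By (T), their edges have no endpoints, so they are circles or properly embedded lines. Each such edge is of one of two kinds:

- all three sheets belong to $\mathcal I$, in which case we call the edge *interior*;
- one sheet belongs to $\mathcal I$, and the other two lie in $S_\Omega$.

An edge of the second kind lies on a simply connected component of $S_\Omega$. Otherwise Lemma 5(b) would make two of its sheets planar. The edge would then be a whole straight line and its inner face would be planar, contrary to (P).

For an interior edge $e$, let $r_e$ be the sum of its three faces in the $\mathbb F_2$-vector space with basis $\mathcal I$. We claim that $F_0$ is a finite sum of vectors $r_e$.

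If not, some linear functional vanishes on every $r_e$ and equals $1$ on $F_0$. The faces on which it equals $1$ form a locally finite mod 2 chain, whose boundary consists of edges of the second kind. On a sphere or a plane, every locally finite family of disjoint circles and proper lines bounds mod 2. So we can add faces of $S_\Omega$ to obtain a locally finite mod 2 cycle in $\Sigma$ that contains $F_0$.

Because $F_0$ is inner, there is a closed curve that meets $\Sigma$ exactly once, transversally, in $F_0$. It has odd intersection number with this cycle. That is impossible in $\mathbb R^3$, and the claim follows.

Thus there is a finite set $\mathcal E$ of interior edges at which $F_0$ has an odd total number of sheets and every other face has an even number.

**Step 3: a graph with many cycles.**

Form a bipartite multigraph $\Gamma$. Its nodes are the edges in $\mathcal E$ and the faces adjacent to them. For each $e\in\mathcal E$ and $i=1,2,3$, it has an arc $[e,i]$ from $e$ to the face of the $i$-th sheet. Keep only the component containing $F_0$.

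Suppose $\Gamma$ has $m$ edge-nodes and $n$ face-nodes. Its first Betti number is $b=2m-n+1$. Every face-node other than $F_0$ has degree at least two, so $3m\ge2n-1$. Hence
$$
2b\ge m+1. \tag{8}
$$

Map $\Gamma$ to $\Sigma^*$ as follows. Choose points $p_e\in e$ and $p_F\in F$. Send $[e,i]$ to a path that leaves $p_e$ through sheet $i$ and continues inside the corresponding face $F$ to $p_F$.

This map is injective on $H_1(\,\cdot\,;\mathbb R)$, as a map into $\Sigma$. Indeed, by Step 1 we can push $e$ into sheet $i$ and obtain a two-sided curve that is closed as a subset of $\Sigma$. Intersection with this curve reads off the coefficient of $[e,i]$ in a cycle.

Add to the image of $\Gamma$ the closures of its planar faces. By (T) and (P), the result is a compact subset of $\Sigma^*$. The edges of these planar faces are closed curves, so their other two sheets are nonplanar. Since $A$ has isolated zeros on nonplanar sheets, a small neighbourhood $O$ of this compact set is good.

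Let $\mathcal N$ be the space of null forms on $O$. By Proposition 11,
$$
\text{the period map }\ \mathcal N\to H^1(\Gamma;\mathbb R)\ \text{ is onto.} \tag{9}
$$

**Step 4: null forms near $\Gamma$.**

In each face we work on a connected neighbourhood of the paths chosen above. Let $\omega\in\mathcal N$. On a nonplanar face, Lemma 9 gives $\omega=a_F^\top$.

Number the sheets at each $e$ so that sheets 1 and 2 are nonplanar. Write $a_{e,i}$ for the vector of a nonplanar sheet $i$, and put $a_e=a_{e,1}$. By admissibility, $a_{e,i}-a_e$ is orthogonal to $t$ along an arc of $e$.

*Type I: all three sheets are nonplanar.* We claim that
$$
a_{e,i}-a_e=\mu_e(\omega)\,\beta_{e,i}\,n_e\qquad(i=1,2,3), \tag{10}
$$
where $\mu_e$ is linear, and the unit vector $n_e$ and the numbers $\beta_{e,i}$ do not depend on $\omega$.

Suppose $e$ is not straight. Then the differences are multiples $c_in_e$ of one fixed unit vector $n_e\perp t(p_e)$, with $c_1=0$. The condition $\sum\omega_i\cdot\tau_i=0$ at $p_e$ is a nontrivial linear relation between $c_2$ and $c_3$. This gives (10).

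Suppose $e$ is straight, and write $W=a_{e,i}+\lambda_i\nu_i$ along it. Both $\nu_i$ and $\nu_i'$ are orthogonal to $t$. So Lemma 10 gives $\lambda_i'=0$ and $\lambda_i\nu_i'=0$. As $\nu_i$ is not constant, $\lambda_i=0$. Thus (10) holds with $\beta_{e,i}=0$.

*Type II: sheet 3 lies in a planar face $F$, with normal $n_F$.* Put $n_e=n_F$. The edge is not straight, so $a_{e,2}-a_e=\mu_e(\omega)n_F$ for a linear functional $\mu_e$. Along $e$, the form $\omega-a_e^\top$ on $F$ has $t$-component $0$ and $\tau_3$-component $-\mu_e\,n_F\cdot\tau_2$. Here $n_F\cdot\tau_2\neq0$.

If $\mu_e(\omega)=0$, unique continuation gives $\omega=a_e^\top$ on $F$. Conversely, suppose $\omega$ is constant on $F$. Then $\omega-a_e^\top$ is a constant vector in the plane that is normal to a curved arc. It therefore vanishes, and $\mu_e(\omega)=0$.

So the functionals $\mu_e$ of all edge-nodes adjacent to $F$ have the same kernel. We can therefore write
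$$
a_{e,2}-a_e=\mu_F(\omega)\,\beta_e\,n_F, \tag{11}
$$
with a single functional $\mu_F$ and fixed numbers $\beta_e\ne0$.

**Step 5: the count.**

For each planar face-node $F$, choose an adjacent edge-node $e_F$ and put $a_F=a_{e_F}$. Identify each arc with its indicator cochain. Let $\mathcal U\subset C^1(\Gamma;\mathbb R)$ be spanned by:

- $\sum_i\beta_{e,i}[e,i]$, for each $e$ of type I;
- $\sum_{e\sim F}\beta_e[e,2]$, for each planar $F$;
- $[e,3]$, for each planar $F$ and each $e\sim F$ with $e\ne e_F$.

There are $m$ generators, so $\dim\mathcal U\le m$. We show that each null form determines two elements of $\mathcal U$.

*The first represents its periods.* Start with the cochain that integrates $\omega$ over the arcs. Subtract the coboundary of the function equal to $a_e\cdot p_e$ at edge-nodes and $a_F\cdot p_F$ at nonplanar face-nodes. At a planar face-node, choose the value of this function so that the result vanishes on $[e_F,3]$.

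On an arc $[e,i]$ in a nonplanar face, the resulting cochain equals $-(a_{e,i}-a_e)\cdot p_e$. For planar $F$, the number $n_F\cdot p_e$ is the same for all $e\sim F$. So (10) and (11) show that the cochain lies in $\mathcal U$.

By (9), the map $\mathcal U\to H^1(\Gamma;\mathbb R)$ is onto. Hence the coboundaries in $\mathcal U$ form a subspace of dimension at most $m-b$.

*The second is a coboundary.* Fix $l\in\mathbb R^3$ with $l\cdot n_e\ne0$ for every $e$. Let $\sigma(\omega)$ be the coboundary of the function equal to $l\cdot a_e$ and $l\cdot a_F$ at the nodes. By (10) and (11), $\sigma(\omega)\in\mathcal U$. So the linear map $\sigma$ has rank at most $m-b$.

Suppose $\sigma(\omega)=0$. Then (10) and (11) give $a_{e,i}=a_e$ on every nonplanar sheet. By Step 4, on each planar $F$ we have $\omega=a_e^\top$ for every $e\sim F$. Thus $a_e-a_F$ is a multiple of $n_F$. It is also orthogonal to $l$, so it vanishes.

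Since $\Gamma$ is connected, all the vectors equal a single vector $a$. Then $\omega=d(a\cdot x)$ along $\Gamma$, and its periods vanish.

We have shown that $\ker\sigma$ lies in the kernel of the period map. By (9),
$$b\le\operatorname{rank}\sigma\le m-b.$$
This contradicts (8). Hence $\Sigma$ has no inner face.

**Step 6: flatness.**

We finish with Wang's argument. Sum (3) over all cells, with the same function $u=\zeta$. Each face is counted twice, and the edge terms cancel because $\sum k_i=0$. This gives
$$\int_\Sigma|A|^2\zeta^2\le\int_\Sigma|\nabla\zeta|^2.$$
Logarithmic cutoffs at infinity and at the $T$-points give $A\equiv0$. ∎

## 7. Proof of Theorem 2

This section does not use (T).

**Structure at infinity.** By [AA], each tangent cone at infinity is the multiplicity-one cone over a finite geodesic net with triple junctions at $120^\circ$. The net is connected. Indeed, each region cut out by one component is convex and lies in an open hemisphere, which cannot contain a stationary net. If the net is a great circle, monotonicity shows that $\Sigma$ is a plane. So we assume the nets have vertices.

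By the regularity theorems of Allard [A] and Simon [S], followed by elliptic regularity [KNS], the rescalings converge smoothly away from the origin, sheet by sheet and up to the edges.

Put $\Sigma_R=\Sigma\cap(B_{2R}\setminus B_R)$. By compactness, the sets $R^{-1}\Sigma_R$ satisfy uniform Poincaré and elliptic estimates for $R\ge R_0$. Outside $B_{R_0}$, the pair $(\mathbb R^3,\Sigma)$ is topologically the product of $(S^2,\text{net})$ with a half-line.

**A form with a period at infinity.** Suppose an unbounded face is inner. Then two distinct regions of the net lie in the same cell. Join them at infinity by a proper line in that cell. A closed form measuring linking with this line has period $1$ on the loops in $\Sigma\cap\partial B_R$ that bound one of the two regions.

On each sector of the end, take a function that equals $0$ near one edge and $1$ near the other, with gradient $O(1/|x|)$. The differentials of these functions span the first cohomology of the end. After subtracting an exact form, we therefore obtain a closed piecewise smooth form $\eta$ with the same periods and with $|\eta|\le C/(1+|x|)$. Subtracting a further exact form makes it vanish near the finitely many $T$-points.

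**A null form of logarithmic growth.** Split $\eta$ into a compactly supported piece and the pieces $\eta1_{\Sigma_{2^k}}$. These have uniformly bounded $L^2$ norms. Let $du_k$ be their projections onto the closure of $\{d\zeta:\zeta\in{\rm Lip}_c\}$. For the annular pieces, $u_k$ is harmonic in $B_{2^k}$.

The Caccioppoli and Poincaré inequalities give
$$\int_{\Sigma\cap B_r}|du_k|^2\le C\int_{\Sigma_r}|du_k|^2\qquad(R_0\le r\le2^{k-1}).$$
Hole filling then gives $\|du_k\|_{L^2(B_r)}\le C(r/2^k)^\vartheta$ for some $\vartheta>0$. So $\omega=\eta-\sum du_k$ converges locally in $L^2$, and
$$\|\omega\|_{L^2(\Sigma\cap B_R)}\le C\log R.$$
By Lemma 8 and (7), $\omega$ is a null form on $\Sigma^*$. It has the same periods as $\eta$.

**Blow-down.** Put $N_k=\|\omega\|_{L^2(\Sigma_{2^k})}$, which is scale invariant. The nonzero period and the bound above give $c\le N_k\le Ck$ for $k\ge k_0$.

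Given $\varepsilon>0$, maximize $N_k2^{-\varepsilon|k-j|}$ over $k\ge k_0$ and let $j\to\infty$. This gives arbitrarily large indices $k_*$ such that
$$N_k\le2^{\varepsilon|k-k_*|}N_{k_*}\qquad\text{for all }k\ge k_0.$$
Rescale by $2^{-k_*}$, divide the form by $N_{k_*}$, and let $\varepsilon\to0$ and $k_*\to\infty$.

A subsequence converges piecewise smoothly to an admissible, closed and coclosed form $\omega_\infty$ on a tangent cone minus its vertex. Its $L^2$ norm is at most $1$ on every dyadic annulus, and equals $1$ on one of them. Separation of variables on the net gives
$$\omega_\infty=\kappa_0\,d\log r+\kappa\,d\theta.$$
Here $\theta$ is arclength on the net, $\kappa_0$ is a constant, and $\kappa$ is constant on each arc.

The flux of $\omega$ through spheres is zero, so $\kappa_0=0$. The conclusion of Lemma 10 passes to the limit. It shows that $\omega_\infty\cdot\tau_i=\pm\kappa/r$ is constant along each singular ray, so $\kappa=0$. Thus $\omega_\infty=0$, a contradiction.

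Every inner face is therefore bounded, and (P) holds. The remaining assertions follow from Theorem 1. ∎

## 8. Proof of Corollary 3

By monotonicity, every tangent cone of $V$, at a point or at infinity, has density less than $2$ everywhere. Its link is therefore an equiangular net of length less than $4\pi$ [AA]. Among the ten equiangular nets in $S^2$ (see [T]), only the links of the plane, $Y$ and $T$ are this short. Their densities are $1$, $3/2$ and $\Theta_T=\frac3\pi\arccos(-\frac13)$.

If some point has density $\Theta_T$, then equality holds in the monotonicity formula and $V$ is a $T$ cone.

Otherwise, the regularity theorems [A, S] show that $V$ is a multiplicity-one minimal Plateau surface without $T$-points. It is connected, because each component contributes at least $1$ to the density at infinity. By Theorem 2 it is flat.

If it has no edge, it is a plane. If it has an edge, all its faces are strips or half-planes, so it is invariant under translation along that edge. Its tangent cone at infinity is then not $T$, and so its density at infinity is at most $3/2$. Monotonicity at a point of the edge shows that $V$ is a $Y$ cone. ∎

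## References

- [A] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).
- [AA] W. K. Allard, F. J. Almgren, *The structure of stationary one dimensional varifolds with positive density*, Invent. Math. 34 (1976).
- [AG] C. Amrouche, V. Girault, *Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension*, Czechoslovak Math. J. 44 (1994).
- [BM] J. Bernstein, F. Maggi, *Symmetry and rigidity of minimal surfaces with Plateau-like singularities*, arXiv:2003.01784.
- [CL] M. Caselli, Z. Lihn, *Tetrahedral points and classification of Almgren-minimizing sets in $\mathbb R^3$*, arXiv:2610.24362.
- [CM] O. Chodosh, D. Maximo, *On the topology and index of minimal surfaces*, J. Differential Geom. 104 (2016).
- [D] G. David, *Hölder regularity of two-dimensional almost-minimal sets in $\mathbb R^n$*, Ann. Fac. Sci. Toulouse Math. 18 (2009).
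- [dCP] M. do Carmo, C. K. Peng, *Stable complete minimal surfaces in $\mathbb R^3$ are planes*, Bull. Amer. Math. Soc. 1 (1979).
- [FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).
- [KNS] D. Kinderlehrer, L. Nirenberg, J. Spruck, *Regularity in elliptic free boundary problems I*, J. Analyse Math. 34 (1978).
- [L] X. Liang, *Global regularity for minimal sets near a $\mathbb T$-set and counterexamples*, Rev. Mat. Iberoam. 30 (2014).
- [MZ] N. G. Meyers, W. P. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977).
- [R] A. Ros, *One-sided complete stable minimal surfaces*, J. Differential Geom. 74 (2006).
- [S] L. Simon, *Cylindrical tangent cones and the singular set of minimal submanifolds*, J. Differential Geom. 38 (1993).
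- [T] J. E. Taylor, *The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces*, Ann. of Math. 103 (1976).
- [W1] G. Wang, *Curvature estimates for stable minimal surfaces with a common free boundary*, arXiv:2102.09720.
- [W2] G. Wang, *Generalized Bernstein theorem for stable minimal Plateau surfaces*, arXiv:2210.11500.
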